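\documentclass[12pt]{article}

\title{A Short Proof of the Finite Variation Criterion for Fractional L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\maketitle

\begin{abstract}
Bender, Lindner and Schicks characterised the fractional L\'evy processes
of finite variation in terms of the driving L\'evy process, of
differentiability, of the expected total variation and of the
semimartingale property. A short proof of their full theorem, including
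its zero-one laws, is given. Necessity and sufficiency are both read off
from the characteristic function of the left difference quotient at zero.
\end{abstract}

\section{Introduction}

Fractional L\'evy processes, studied by Benassi et al.~\cite{BCI} and
Marquardt~\cite{Ma}, are L\'evy driven moving averages with the covariance
of fractional Brownian motion. Unlike fractional Brownian motion, they can
combine long memory with paths of finite variation. For a memory parameter
$d\in(0,1/2)$, Bender, Lindner and Schicks~\cite{BLS} proved that this
happens exactly when the driving process has no Gaussian part and its
L\'evy measure integrates $|x|^{1/(1-d)}$ near the origin. They showed that
the same condition governs differentiability, integrability of the total
variation and the semimartingale property. Our purpose is to give a short
and elementary proof of all these equivalences.

Several proofs are known, of the whole theorem or of parts of it. That
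finite variation implies the condition is due to Basse and
Pedersen~\cite{BP}, and Section~5 of \cite{BLS} explains how their general
theory of one-sided moving averages also yields the converse. In the proof
of the full theorem in \cite{BLS}, necessity rests on Blumenthal's zero-one
law, symmetrisation, convergence of characteristic triplets and a criterion
of Sato for improper stochastic integrals. Sufficiency takes five lemmas,
built on tail estimates for L\'evy measures. Basse-O'Connor and
Rosi\'nski~\cite{BR13,BR16} later treated a much larger class of processes.
Their proof of sufficiency (\cite{BR13}, Theorem~3.1, Corollary~3.2 and
Example~4.2) is the shortest we know of. It uses stochastic integration
beyond $L^2$, the stochastic Fubini theorem of \cite{BB} and the $L^1$
estimates of Marcus and Rosi\'nski~\cite{MR}. Their proof of necessity
starts from finite variation, rather than from differentiability at one
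point, and uses that $BV[0,1]$ has cotype~2. The zero-one laws are separate
theorems there.

None of these tools is needed below. We work with the \emph{left}
difference quotient at zero and make two observations. First, if the
condition fails, Fatou's lemma shows that the characteristic function of
this quotient tends to zero away from the origin. This rules out
convergence on any event of positive probability, so the zero-one laws
need no proof of their own. Second, the kernel of the left quotient is
bounded pointwise by a fixed multiple of its limit, which is false for the
right quotient. If the condition holds, this bounds the first absolute
moment of the quotient, and hence the expected total variation.

The other ingredients are known. From \cite{BLS} we take the two uses of
stationary increments, \eqref{fubini} and \eqref{tv} below; for the first,
the authors acknowledge the help of R.~Schilling. The quadratic variation
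argument is that of \cite{Ma}, Theorem~4.7. The scaling identity
\eqref{scaling}, for the function $\min\{|y|,y^2\}$, appears in
\cite{BR13}, Example~4.2. Detecting divergence by vanishing characteristic
functions is a classical device for sums of independent random variables
(Doob~\cite{Do}, Chapter~III), as is the Fourier formula for absolute
moments (von Bahr and Esseen~\cite{vBE}).

Throughout, $L=(L(t))_{t\in\bR}$ is a two-sided L\'evy process on a
complete probability space $(\Omega,\mathcal F,P)$, with c\`adl\`ag paths,
$L(0)=0$, $\bE L(1)=0$ and $\bE L(1)^2<\infty$. Its Gaussian variance is
$\sigma\geq0$ and its L\'evy measure is $\nu$. Thus
$\bE L(1)^2=\sigma+\int x^2\,\nu(\dd x)$ and $\bE e^{iuL(1)}=e^{-\psi(u)}$,
where
\[
\psi(u)=\frac{\sigma u^2}{2}+\int_\bR\big(1-e^{iux}+iux\big)\,\nu(\dd x).
\]
The function $\psi$ is continuous, $\psi(0)=0$ and $\re\psi\geq0$. For
$f\in L^2(\bR)$, the integral $I(f):=\int_\bR f(s)\,L(\dd s)$ has mean zero
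and variance $\bE L(1)^2\int_\bR f(s)^2\,\dd s$, and
\begin{equation}\label{cf}
\bE e^{izI(f)}=\exp\Big\{-\int_\bR\psi(zf(s))\,\dd s\Big\},\qquad z\in\bR.
\end{equation}
This standard formula is immediate for step functions. It extends by
$L^2$-approximation, because $|\psi'(u)|\leq|u|\,\bE L(1)^2$.

Fix $d\in(0,1/2)$ and write $x_+=\max\{x,0\}$. The \emph{non-anticipative
fractional L\'evy process} is
\[
M_d(t):=\frac{1}{\Gamma(d+1)}\int_\bR\big[(t-s)_+^d-(-s)_+^d\big]\,L(\dd s),
\qquad t\in\bR.
\]
By \eqref{cf} it has stationary increments, that is, the law of the process
$M_d(t+\cdot)-M_d(t)$ does not depend on $t$. A change of variables gives
\begin{equation}\label{variance}
\bE\big(M_d(t+h)-M_d(t)\big)^2=h^{1+2d}\,\bE M_d(1)^2,\qquad h>0.
\end{equation}
By Kolmogorov's criterion $M_d$ has a continuous modification, and we always
use it.

Section~2 states the characterisation, together with the formulas of
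\cite{BLS} for the derivative and the expected total variation. Section~3
contains the proofs, and Section~4 shows that they also cover well-balanced
fractional L\'evy processes.

\section{Main results}

The following is Theorem~2.1 of \cite{BLS}, with the same labels and with
the additional condition (d$'$). Derivatives are required to be finite, and
$\TV$ denotes total variation.

\begin{theorem}\label{thm-char}
Let $L$ and $d$ be as above, and let $a<b$ be real numbers. Then each of the
following statements implies all the others.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] $\TV(M_d|_{[a,b]})<\infty$ almost surely.
\item[(a$'$)] $\TV(M_d|_{[a,b]})<\infty$ with positive probability.
\item[(b)] Almost surely, $M_d'(t)$ exists for Lebesgue almost all
$t\in[a,b]$.
\item[(b$'$)] With positive probability, $M_d'(t)$ exists for Lebesgue
almost all $t\in[a,b]$.
\item[(c)] $M_d'(0)$ exists almost surely.
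\item[(c$'$)] $M_d'(0)$ exists with positive probability.
\item[(d)] The left derivative of $M_d$ at $0$ exists almost surely.
\item[(d$'$)] The left derivative of $M_d$ at $0$ exists with positive
probability.
\item[(e)] $\sigma=0$ and $\int_{[-1,1]}|x|^{1/(1-d)}\,\nu(\dd x)<\infty$.
\item[(f)] $\bE[\TV(M_d|_{[a',b']})]<\infty$ for all real $a'<b'$.
\item[(g)] $(M_d(t))_{t\geq0}$ is a semimartingale in every filtration
which satisfies the usual hypotheses and to which it is adapted.
\item[(h)] $(M_d(t))_{t\geq0}$ is a semimartingale in at least one such
filtration.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem-m}
Put
\[
p:=\frac1{1-d}\in(1,2),\qquad m:=\int_\bR|x|^p\,\nu(\dd x)\in[0,\infty].
\]
Since $p<2$ and $\int x^2\,\nu(\dd x)<\infty$, condition (e) says precisely
that $\sigma=0$ and $m<\infty$.
\end{remark}

The method also gives Theorem~2.4 of \cite{BLS}, which is not needed for
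the proof of Theorem~\ref{thm-char}.

\begin{theorem}\label{thm-derivative}
Under the equivalent conditions of Theorem~\ref{thm-char},
\[
M_d'(0)=\frac1{\Gamma(d)}\int_{-\infty}^0|s|^{d-1}\,L(\dd s)
=\frac1{\Gamma(d-1)}\int_{-\infty}^0|s|^{d-2}L(s)\,\dd s .
\]
Both integrals are improper at zero and converge almost surely and in
$L^1(P)$. Furthermore, $\bE[\TV(M_d|_{[a,b]})]=(b-a)\,\bE|M_d'(0)|$ for all
$a<b$.
\end{theorem}

\section{The proofs}

We prove Theorem~\ref{thm-char} along the two chains
\begin{gather*}
(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)\Rightarrow(d')\Rightarrow(e)
\Rightarrow(f)\Rightarrow(g)\Rightarrow(h)\Rightarrow(a),\\
(a)\Rightarrow(a')\Rightarrow(b')\Rightarrow(c')\Rightarrow(d').
\end{gather*}
Functions of finite variation are differentiable almost everywhere, and
continuous adapted processes of locally finite variation are
semimartingales. So only the five implications treated below require an
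argument. We begin with the three routine ones.

\begin{proof}[Proof of Theorem~\ref{thm-char}, (b) $\Rightarrow$ (c) and
(b$'$) $\Rightarrow$ (c$'$)]
As the paths are continuous, differentiability can be tested along rational
increments. Hence $\{(t,\omega):M_d'(t,\omega)\text{ exists}\}$ is product
measurable. By Fubini's theorem and stationarity of the increments,
\begin{equation}\label{fubini}
\bE\int_a^b\One_{\{M_d'(t)\text{ exists}\}}\,\dd t
=(b-a)\,P\big(M_d'(0)\text{ exists}\big).
\end{equation}
The left-hand side equals $b-a$ under (b) and is positive under (b$'$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}, (h) $\Rightarrow$ (a)]
Divide $[0,T]$ into $n$ equal intervals. By \eqref{variance}, the sum of the
squared increments of $M_d$ has expectation $O(n^{-2d})$. The continuous
semimartingale $M_d$ therefore has zero quadratic variation. So its local
martingale part vanishes, and $M_d$ has finite variation on $[0,T]$ almost
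surely. Take $T=b-a$ and use stationarity of the increments.
\end{proof}

For the two remaining implications, consider for $h>0$ the left difference
quotient
\[
Q_h:=\frac{M_d(0)-M_d(-h)}{h}=I(k_h),\qquad
k_h(s):=\frac{(-s)_+^d-(-s-h)_+^d}{h\,\Gamma(d+1)},
\]
and let $k(s):=|s|^{d-1}/\Gamma(d)$ for $s<0$ and $k(s):=0$ for $s\geq0$.
Then
\begin{equation}\label{kernel}
\lim_{h\downarrow0}k_h(s)=k(s)\qquad\text{and}\qquad
|k_h(s)|\leq\frac{|k(s)|}{d},\qquad s\neq0.
\end{equation}
The limit is a derivative. For the bound, let $s<0$ and
$y:=(1-h/|s|)_+\in[0,1]$. The numerator of $k_h(s)$ is then nonnegative and
equals $|s|^d(1-y^d)\leq|s|^d(1-y)\leq h|s|^{d-1}$.

The exponent $p$ enters through the homogeneity $c\,k(s)=k(c^{-p}s)$, $c>0$.
Taking $c=|zx|$ and changing variables in $s$, we obtain for every even Borel
function $g\geq0$ that
\begin{equation}\label{scaling}
\int_\bR\int_\bR g(zxk(s))\,\nu(\dd x)\,\dd s
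=m\,|z|^p\int_\bR g(k(s))\,\dd s,\qquad z\neq0.
\end{equation}
Here and below $0\cdot\infty=0$.

\begin{proof}[Proof of Theorem~\ref{thm-char}, (d$'$) $\Rightarrow$ (e)]
Suppose that (e) fails, so that $\sigma>0$ or $m=\infty$. For $z\neq0$,
Fatou's lemma and \eqref{scaling} with $g=1-\cos$ give
\begin{align*}
\liminf_{h\downarrow0}\int_\bR\re\psi(zk_h(s))\,\dd s
&\geq\int_\bR\re\psi(zk(s))\,\dd s\\
&=\frac{\sigma z^2}{2}\int_\bR k(s)^2\,\dd s
+m\,|z|^p\int_\bR\big(1-\cos k(s)\big)\,\dd s .
\end{align*}
In the last line the first integral is infinite and the second is positive,
so the sum is infinite. By \eqref{cf}, $\bE e^{izQ_h}\to0$ for all $z\neq0$.
Bounded convergence now yields
\[
\bE e^{-Q_h^2/2}=\frac1{\sqrt{2\pi}}\int_\bR\bE\big[e^{izQ_h}\big]\,
e^{-z^2/2}\,\dd z\longrightarrow0,\qquad h\downarrow0.
\]
By Fatou's lemma again, $\liminf_n\exp(-Q_{1/n}^2/2)=0$ almost surely. Thus
the sequence $(Q_{1/n})$ is almost surely unbounded, and (d$'$) fails.
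\end{proof}

For the converse we use the following lemma. It could be deduced from the
estimates in \cite{MR}, but a direct proof takes only a few lines. Its
second assertion is not needed for Theorem~\ref{thm-char}.

\begin{lemma}\label{lem}
Assume (e), and let $\cK$ be the set of all $f\in L^2(\bR)$ with
$|f|\leq|k|$ almost everywhere. Then $\sup_{f\in\cK}\bE|I(f)|<\infty$.
Moreover, if $f_n\in\cK$ and $f_n\to0$ almost everywhere, then
$\bE|I(f_n)|\to0$.
\end{lemma}

\begin{proof}
We have $|1-e^{iy}+iy|\leq g(y):=2\min\{|y|,y^2\}$. Since $0<d<1/2$, the
function $k$ is integrable near zero and square integrable away from zero,
so $C:=m\int_\bR g(k(s))\,\dd s<\infty$. Let $f\in\cK$ and $z>0$. As
$\sigma=0$ and $g$ increases with $|y|$, \eqref{scaling} gives
\begin{equation}\label{dom}
|\psi(zf(s))|\leq G_z(s):=\int_\bR g(zxk(s))\,\nu(\dd x)\quad\text{a.e.},
\qquad\int_\bR G_z(s)\,\dd s=Cz^p .
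\end{equation}
Recall that $|y|=\frac2\pi\int_0^\infty(1-\cos zy)z^{-2}\,\dd z$, and that
$|1-e^{-w}|\leq\min\{2,|w|\}$ if $\re w\geq0$. Together with \eqref{cf} this
shows
\begin{align}
\bE|I(f)|&=\frac2\pi\int_0^\infty\big(1-\re\bE e^{izI(f)}\big)\,
\frac{\dd z}{z^2}\nonumber\\
&\leq\frac2\pi\int_0^\infty\min\Big\{2,\int_\bR|\psi(zf(s))|\,\dd s\Big\}\,
\frac{\dd z}{z^2}
\leq\frac2\pi\int_0^\infty\min\{2,Cz^p\}\,\frac{\dd z}{z^2}.\label{moment}
\end{align}
The last integral does not depend on $f$, and it is finite because $p>1$.
For the second assertion, apply dominated convergence to the first integral
in \eqref{moment}: first in $s$, with majorant $G_z$, and then in $z$, with
majorant $\min\{2,Cz^p\}z^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}, (e) $\Rightarrow$ (f)]
Divide $[a',b']$ into $2^n$ intervals of length $h_n=2^{-n}(b'-a')$. By
continuity, the sums of the absolute increments of $M_d$ increase to the
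total variation. Each increment has the law of $h_nQ_{h_n}$, so monotone
convergence gives
\begin{equation}\label{tv}
\bE\big[\TV(M_d|_{[a',b']})\big]=(b'-a')\lim_{n\to\infty}\bE|Q_{h_n}| .
\end{equation}
By \eqref{kernel} we have $d\cdot k_h\in\cK$ for all $h>0$, so the limit is
finite by Lemma~\ref{lem}.
\end{proof}

This completes the proof of Theorem~\ref{thm-char}.

\begin{proof}[Proof of Theorem~\ref{thm-derivative}]
For $r<0$ put
\[
Y(r):=I\big(k\One_{(-\infty,r]}\big),\qquad
J(r):=\frac1{\Gamma(d-1)}\int_{-\infty}^r|s|^{d-2}L(s)\,\dd s .
\]
Since $\bE|L(s)|\leq(|s|\,\bE L(1)^2)^{1/2}$, the integrals $J(r)$ and
$\int_r^0|s|^{-1}L(s)\,\dd s$ converge absolutely almost surely, and
$k(s)L(s)\to0$ in $L^1$ as $s\to-\infty$. Integration by parts therefore
gives $Y(r)=k(r)L(r)+J(r)$, and we use this c\`adl\`ag version of $Y$.

By \eqref{kernel} and the second assertion of Lemma~\ref{lem}, $Y(r)$ is
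Cauchy in $L^1$ as $r\uparrow0$, and $Q_h-Y(-h)\to0$ in $L^1$ as
$h\downarrow0$. So $Y(r)$ and $Q_h$ have a common $L^1$-limit, which is
$M_d'(0)$ by (c). Now \eqref{tv} gives the expected total variation. Having
centred independent increments, $Y$ is a martingale. It is bounded in $L^1$,
so $Y(r)\to M_d'(0)$ also holds almost surely.

It remains to treat $J$. For $r<s<0$,
\[
\Gamma(d)\big(Y(s)-J(r)\big)
=|s|^{d-1}L(s)-(1-d)\int_r^s|v|^{d-2}L(v)\,\dd v .
\]
Multiply by $|s|^{-d}$ and integrate over $s\in(r,0)$. By Fubini's theorem,
each of the two terms on the right gives $\int_r^0|v|^{-1}L(v)\,\dd v$, and
they cancel. Hence
\[
J(r)=(1-d)\int_0^1u^{-d}\,Y(ru)\,\dd u .
\]
So $J(r)$ is a weighted average of $Y$ over $(r,0)$, and it too converges to
$M_d'(0)$ almost surely and in $L^1$.
\end{proof}

\begin{remark}
Under (e), formulas \eqref{cf} and \eqref{dom} and the homogeneity of $k$
give
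\[
\bE e^{izM_d'(0)}=\lim_{r\uparrow0}\bE e^{izY(r)}
=\exp\Big\{-z^p\int_\bR\psi(k(s))\,\dd s\Big\},\qquad z>0.
\]
Thus $M_d'(0)$ is strictly $p$-stable unless $L=0$. This is the familiar way
in which Poisson sums with power weights produce stable laws, see
Samorodnitsky and Taqqu~\cite{ST}, Section~1.4. In particular, no bound on
second moments could replace Lemma~\ref{lem}.
\end{remark}

\section{Well-balanced fractional L\'evy processes}

The \emph{well-balanced fractional L\'evy process} is
\[
N_d(t):=\frac1{\Gamma(d+1)}\int_\bR\big(|t-s|^d-|s|^d\big)\,L(\dd s),
\qquad t\in\bR.
\]
It has stationary increments and satisfies the analogue of \eqref{variance},
and we again take its continuous modification. A change of kernel in
Section~3 gives Theorem~4.1 of \cite{BLS}.

\begin{theorem}
Theorem~\ref{thm-char} remains true with $N_d$ in place of $M_d$. Under its
conditions,
\[
N_d'(0)=-\frac1{\Gamma(d)}\int_\bR\sign(s)|s|^{d-1}\,L(\dd s)
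=\frac1{\Gamma(d-1)}\int_\bR|s|^{d-2}L(s)\,\dd s,
\]
where the integrals are improper at zero and converge almost surely and in
$L^1(P)$, and $\bE[\TV(N_d|_{[a,b]})]=(b-a)\,\bE|N_d'(0)|$ for all $a<b$.
\end{theorem}

\begin{proof}
The left difference quotient of $N_d$ at zero is $Q_h=I(k_h)$, where now
\[
k_h(s):=\frac{|s|^d-|s+h|^d}{h\,\Gamma(d+1)},\qquad
k(s):=-\frac{\sign(s)|s|^{d-1}}{\Gamma(d)},\qquad s\neq0.
\]
These kernels satisfy \eqref{kernel}; for the bound, use
$|1-y^d|\leq|1-y|\leq h/|s|$ with $y=|1+h/s|$. The new $k$ has the same
homogeneity and integrability properties as the old one. Hence the proofs of
Theorem~\ref{thm-char} and Lemma~\ref{lem} apply unchanged.

Under (e), Lemma~\ref{lem} gives $Q_h-I(k\One_{\{|s|\geq h\}})\to0$ in $L^1$.
Split the last integral into its parts over the two half-lines. Apply
Theorem~\ref{thm-derivative} to $L$ for the negative one, and to the L\'evy
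process $s\mapsto-L((-s)-)$ for the positive one. This shows that the two
improper integrals converge as asserted, and that both expressions equal the
$L^1$-limit of $Q_h$. By (c) this limit is $N_d'(0)$, and \eqref{tv} gives
the expected total variation.
\end{proof}

\end{document}
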